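# Hard congestion limit of heat-conducting compressible flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Navier–Stokes–Fourier system on $\mathbb T^d$ ($d\ge2$) for an ideal gas whose density cannot exceed a packing value. For barotropic fluids, Lions and Masmoudi constructed global weak solutions of this free boundary problem in 1999, and the later theory also leaves out heat conduction. First, we prove that the heat-conducting system has a global, energy-conserving weak solution for arbitrarily large data of finite energy. It is obtained as a stiff pressure limit. In the free zone the pressure obeys Boyle's law, with no cold or radiative part. The conductivity need only grow like $\theta^b$ with $b>1-2/d$, which in three dimensions includes the hard-sphere exponent $b=1/2$. Second, we prove that our solution coincides with the classical solution of the unconstrained system as long as the latter exists and stays below the packing density.

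**Keywords.** Navier–Stokes–Fourier system; Maximal density constraint; Stiff pressure limit; Global existence.

2020 **MSC.** 35Q30; 35D30; 35R35; 76N10.

## 1. Introduction

A dense gas, a suspension or a crowd can be compressed only until its constituents touch. Hard congestion models, which go back to Bouchut, Brenier, Cortes and Ripoll [3], express this by an upper bound on the density. The medium is compressible where the bound is not attained and incompressible where it is. For a viscous, heat-conducting ideal gas on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, the equations are

$$
\begin{cases}
\partial_t\rho+\nabla\cdot(\rho u)=0,\\
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla(R\rho\theta)+\nabla\Pi=\nabla\cdot\mathbb S(\nabla u),\\
\partial_t(\rho\theta)+\nabla\cdot(\rho\theta u)-\nabla\cdot(\kappa(\theta)\nabla\theta)=\mathbb S(\nabla u):\nabla u-R\rho\theta\,\nabla\cdot u,\\
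0\le\rho\le1,\qquad \Pi\ge0,\qquad (1-\rho)\Pi=0.
\end{cases}\tag{1.1}
$$

The unknowns are the density $\rho$, the velocity $u$, the temperature $\theta$ and the congestion pressure $\Pi$. The viscous stress is $\mathbb S(A)=\mu(A+A^T)+\lambda(\operatorname{tr}A)I$, the heat conductivity is $\kappa$, and $R>0$ is the gas constant. The specific heat and the packing density are normalized to $1$. We prescribe

$$
(\rho,\rho u,\rho\theta)|_{t=0}=(\rho_0,\rho_0u_0,\rho_0\theta_0).\tag{1.2}
$$

We solve (1.1)–(1.2) globally in time (Theorem 2.1) by replacing $\Pi$ with $\rho^m$ and letting $m\to\infty$. We then show that the resulting solution continues the classical flow of the unconstrained gas (Theorem 2.2).

**Congested flows: the barotropic theory.** Lions and Masmoudi [17] obtained global weak solutions of the system without temperature from the pressure law $\rho^m$. Bresch, Perrin and Zatorska [7] reached the same system from a singular pressure in one dimension, and Perrin and Zatorska [19] did so in three dimensions. Later works treat growth terms [21], a transported packing density [8], memory effects [6], inflow and outflow [20], and dissipative solutions [1]. Perrin [18] surveys the subject. We know of no existence theorem for a hard congestion model with heat conduction.

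**Heat-conducting gases.** In three dimensions, the existence theories for large data modify Boyle's law. Feireisl [10] adds an elastic pressure of order $\rho^\gamma$ and assumes $\kappa\sim1+\theta^b$ with $b\ge2$. Feireisl and Novotný [12] and Bresch, Jabin and Wang [5] include a radiative pressure. Bresch and Desjardins [4] use special density-dependent viscosities and a cold pressure. The slower growth $\kappa\sim\theta^{1/2}$ predicted by the kinetic theory of hard spheres was treated in one dimension by Jenssen and Karper [14]. Guo and Pokorný [13] recently studied steady heat-conducting flows in which a singular hard-sphere pressure keeps the density bounded.

**Our contributions.**

- We extend the Lions–Masmoudi theorem to the full system (1.1) in every dimension. Once temperature is present, the total energy no longer bounds $\nabla u$, because the thermal pressure does work. We show that for $b>1-2/d$ this work is sublinear in the thermal dissipation, uniformly in $m$. Three-dimensional flows therefore need only $b>1/3$. The compactness of the density and the relation $(1-\rho)\Pi=0$ then follow from a single identity for the approximate solutions.
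- We prove a stability estimate around classical solutions which is uniform in $m$. It uses a distance between temperatures that is quadratic near zero and linear at infinity.

Several tools come from earlier work. The effective viscous flux argument is due to Lions [16], and the use of the sign of the stiff pressure in it is due to [17]. The approximation scheme and the definition of the temperature in vacuum are adapted from Feireisl [10]. The multiplier $(1+\theta)^{-\alpha}$ goes back to Boccardo and Gallouët [2]. The pressure test in Section 5 follows Feireisl, Lu and Novotný [11].

**Organization of this article.** Section 2 states the results. Section 3 contains the approximation and the uniform estimates, and Section 4 the limit $m\to\infty$. Theorem 2.2 is proved in Section 5. Appendix A constructs the approximate solutions, and Appendix B recalls two known lemmas.

## 2. Main results

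We write $Q_T=(0,T)\times\mathbb T^d$, denote the norm of $L^a(\mathbb T^d)$ by $\|\cdot\|_a$, and set

$$
K(\theta)=\int_0^\theta\kappa(z)\,dz,\qquad \mathcal D(A)=\mathbb S(A):A,\qquad \nu=2\mu+\lambda .
$$

Single integrals without a domain are over $\mathbb T^d$, and double integrals are over time and space.

**Definition 2.1 (Weak solution).** Let $\Pi$ be a nonnegative Radon measure on $[0,\infty)\times\mathbb T^d$. We call $(\rho,u,\theta,\Pi)$ a global weak solution of (1.1)–(1.2) if the following hold for every $T>0$.

- We have $0\le\rho\le1$, $\theta\ge0$, $\rho\in C([0,T];L^1)$, $u\in L^2(0,T;H^1)$, $\rho\theta\in L^2(Q_T)$ and $K(\theta)\in L^1(Q_T)$.
- For all scalar $\varphi$ and vector-valued $\psi$ in $C_c^\infty([0,\infty)\times\mathbb T^d)$,
$$
\iint\rho(\partial_t\varphi+u\cdot\nabla\varphi)+\int\rho_0\varphi(0)=0,\tag{2.1}
$$
$$
\iint\big(\rho u\cdot\partial_t\psi+(\rho u\otimes u-\mathbb S(\nabla u)):\nabla\psi+R\rho\theta\,\nabla\cdot\psi\big)+\iint\nabla\cdot\psi\,d\Pi+\int\rho_0u_0\cdot\psi(0)=0.\tag{2.2}
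$$
- If $\rho^\delta(t,x)$ denotes the average of $\rho(t)$ over $B_\delta(x)$, then
$$
\lim_{\delta\to0}\iint_{[0,T)\times\mathbb T^d}(1-\rho^\delta)\,d\Pi=0.\tag{2.3}
$$
- For all test functions $\varphi\ge0$,
$$
\iint\big(\rho\theta(\partial_t\varphi+u\cdot\nabla\varphi)+K(\theta)\Delta\varphi+(\mathcal D(\nabla u)-R\rho\theta\,\nabla\cdot u)\varphi\big)+\int\rho_0\theta_0\varphi(0)\le0.\tag{2.4}
$$
- For almost every $t>0$,
$$
\int\Big(\tfrac12\rho|u|^2+\rho\theta\Big)(t)=E_0:=\int\Big(\tfrac12\rho_0|u_0|^2+\rho_0\theta_0\Big).\tag{2.5}
$$

**Assumptions.** The viscosities are constant, $\kappa\in C^\infty([0,\infty))$, and for some $\kappa_0,\kappa_1>0$,

$$
\mu>0,\qquad 2\mu+d\lambda\ge0,\qquad \kappa_0(1+\theta)^b\le\kappa(\theta)\le\kappa_1(1+\theta)^b,\qquad b>1-\tfrac2d.\tag{H1}
$$

The initial data satisfy

$$
0\le\rho_0\le1,\qquad 0<M:=\int\rho_0<1,\qquad \theta_0\ge0,\qquad E_0<\infty.\tag{H2}
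$$

By (H1), $\mathcal D$ is a nonnegative quadratic form, $\nu>0$, and $\int\mathcal D(\nabla u)\ge\mu\|\nabla u\|_2^2$.

**Theorem 2.1 (Global existence).** *Let $d\ge2$ and assume (H1) and (H2). Then (1.1)–(1.2) has a global weak solution. If also $\rho_0\log\theta_0\in L^1$, then $\theta>0$ almost everywhere in $\{\rho>0\}$, and the total entropy $\int\rho(\log\theta-R\log\rho)$ is finite and nondecreasing on a set of times of full measure containing $0$.*

**Theorem 2.2 (Agreement with classical flows).** *Assume (H1). Let $(\bar\rho,\bar u,\bar\theta)$ be a smooth solution of (1.1) on $[0,T]\times\mathbb T^d$ with zero congestion pressure, $0<\bar\rho<1$ and $\bar\theta>0$. Then the solution constructed in Theorem 2.1 from the same data equals $(\bar\rho,\bar u,\bar\theta)$ almost everywhere in $Q_T$, and $\Pi([0,T)\times\mathbb T^d)=0$.*

**Remark 2.1.** The inequality (2.4), coupled with the energy balance, is the formulation of the heat equation used in [10]. It loses no information for smooth solutions. Indeed, take $\eta(z)=z^k$ in Lemma B.1, divide by $k$ and let $k\to\infty$. As in [17], this gives $\nabla\cdot u=0$ almost everywhere in $\{\rho=1\}$. For a smooth weak solution, (2.3) then yields the complementarity relation $\Pi\,\nabla\cdot u=0$. Subtracting the kinetic energy balance from (2.5) shows that the defect in (2.4) has zero integral, so (2.4) is an equality.

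**Remark 2.2.** No compatibility condition is imposed on $u_0$, and $\Pi$ may charge $\{t=0\}$. By (2.5), kinetic energy lost in an impact reappears as heat.

**Remark 2.3.** Changing the packing density only rescales $\mu,\lambda,\kappa$. Hence every smooth solution of the unconstrained equations on $[0,T]$ with positive density and temperature has a global weak continuation, for any packing density above its maximal density.

**Remark 2.4.** We do not treat constant conductivity, temperature-dependent viscosities or physical boundaries. Theorem 2.2 concerns the solutions constructed here, rather than all solutions in the sense of Definition 2.1.

## 3. Approximate solutions

We first fix some exponents. Since $b>1-2/d$, there is $s\in(1,\infty)$ with $H^1\subset L^{2s}$ and $1/s<b$. Choose $\alpha>0$ with $\alpha+1/s<\min\{b,1\}$ and put $\beta=1+b-\alpha$. Then $\beta>1+1/s$, so $\beta s>2$ and the conjugate exponent of $\beta s$ is less than $\beta$. We can therefore fix $r$ and $q$ with

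$$
\max\{2,\beta\}<r<\beta s,\qquad r':=\frac r{r-1}<\beta,\qquad 2<q<r,\qquad (q-1)r'\le\beta.\tag{3.1}
$$

The integer $m$ is always larger than $4d$ and than the finitely many fixed Lebesgue exponents in which the density is measured below.

Choose trigonometric polynomials $u_{0,m}\to u_0$ in $L^2(\rho_0dx)$ and smooth positive functions $\theta_{0,m}\to\theta_0$ in $L^1(\rho_0dx)$. Let $\rho_{0,m}$ be a mollification of $(1-\delta_m)\rho_0+\delta_mM$ at scale $\delta_m$. It has mass $M$ and satisfies $0<\rho_{0,m}<1$. If $\delta_m\to0$ fast enough, then for every Lipschitz function $H$,

$$
\rho_{0,m}\big(1,u_{0,m},|u_{0,m}|^2,H(\theta_{0,m})\big)\to\rho_0\big(1,u_0,|u_0|^2,H(\theta_0)\big)\quad\text{in }L^1.\tag{3.2}
$$

Let $X_N$ be the space of vector-valued trigonometric polynomials with frequencies $|k|_\infty\le N$, and let $P_N$ be the orthogonal projection onto it. For $N$ so large that $u_{0,m}\in X_N$, we look for $\rho$, $\theta$ and $u(t)\in X_N$ solving

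$$
\begin{cases}
\partial_t\rho+\nabla\cdot j=0,\\
P_N\big[\partial_t(\rho u)+\nabla\cdot(u\otimes j)+\nabla(\rho^m+R\rho\theta)-\nabla\cdot\mathbb S(\nabla u)\big]=0,\\
\partial_t(\rho\theta)+\nabla\cdot(\theta j)-\Delta K(\theta)=\sigma-R\rho\theta\,\nabla\cdot u,
\end{cases}\tag{3.3}
$$

where $(\nabla\cdot(u\otimes j))_i=\partial_k(u_ij_k)$ and

$$
j=\rho u-\frac1m\nabla\rho,\qquad \sigma=\mathcal D(\nabla u)+\rho^{m-2}|\nabla\rho|^2 .
$$

**Proposition 3.1.** *System (3.3) with data $(\rho_{0,m},u_{0,m},\theta_{0,m})$ has a global smooth solution with $\rho,\theta>0$.*

The proof is in Appendix A. The mass of this solution is $M$. Testing the first two equations by $\frac m{m-1}\rho^{m-1}$ and $u$ gives

$$
\frac d{dt}\int\Big(\frac12\rho|u|^2+\frac{\rho^m}{m-1}\Big)+\int\sigma=R\int\rho\theta\,\nabla\cdot u.\tag{3.4}
$$

Adding the third equation, we obtain

$$
\int\Big(\frac12\rho|u|^2+\rho\theta+\frac{\rho^m}{m-1}\Big)(t)=E_m,\qquad E_m\to E_0.\tag{3.5}
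$$

For a smooth function $H$ with $H'=h$, and $K_h(\theta)=\int_0^\theta\kappa h$, the chain rule gives

$$
\partial_t(\rho H(\theta))+\nabla\cdot(H(\theta)j)-\Delta K_h(\theta)=h(\theta)(\sigma-R\rho\theta\,\nabla\cdot u)-h'(\theta)\kappa(\theta)|\nabla\theta|^2.\tag{3.6}
$$

### 3.1. Uniform estimates

Constants $C$ may depend on the data, the coefficients and an upper bound for $T$, but not on $m$ or $N$. The symbol $o(1)$ refers to $m\to\infty$ and is uniform in time. We often use the following consequence of the Hölder and Sobolev inequalities:

$$
\|fg\|_2\le C\|f\|_{2d}\|g\|_{H^1}.\tag{3.7}
$$

**Lemma 3.1.** *At every time,*

$$
\|\rho\|_m\le(Cm)^{1/m}\le C,\qquad \|\rho\mathbf 1_{\{\rho>2\}}\|_{2d}=o(1).\tag{3.8}
$$

*For $f\in H^1$,*

$$
\|\rho f\|_2^2\le2\int\rho|f|^2+o(1)\|f\|_{H^1}^2,\qquad \|f\|_{H^1}^2\le C\Big(\|\nabla f\|_2^2+\int\rho|f|^2\Big).\tag{3.9}
$$

*If $0\le z\le|f|^{2/\beta}$ and $2\le a\le r$, then*

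$$
\|\rho z\|_a^a\le C\|\rho z\|_1^{\,a-(a-1)r'}\|f\|_{H^1}^{\,2(a-1)r'/\beta}.\tag{3.10}
$$

*Proof.* By (3.5), $\int\rho^m\le Cm$. Hence $\int_{\{\rho>2\}}\rho^{2d}\le Cm2^{-m}$, and (3.8) follows. The first inequality in (3.9) follows from (3.7) and (3.8). The second follows from Poincaré's inequality, since the mean $\langle f\rangle$ satisfies

$$
M|\langle f\rangle|\le\int\rho|f|+\|\rho\|_2\|f-\langle f\rangle\|_2 .
$$

Since $r<\beta s$, we have $\|\rho z\|_r\le C\|z\|_{\beta s}\le C\|f\|_{H^1}^{2/\beta}$. Interpolation between $L^1$ and $L^r$ gives (3.10). ∎

**Lemma 3.2.** *Let $g=(1+\theta)^{\beta/2}$. Then*

$$
\|u\|_{L^2(0,T;H^1)}+\|g\|_{L^2(0,T;H^1)}+\|\rho\theta\|_{L^q(Q_T)}+\iint_{Q_T}\big(\sigma+\theta+\rho K(\theta)\big)\le C,\tag{3.11}
$$

$$
\|\rho u\|_{L^2(Q_T)}+\|j\|_{L^2(Q_T)}\le C,\qquad \|j-\rho u\|_{L^2(Q_T)}\le Cm^{-1/2}.\tag{3.12}
$$

*Proof.* Put $Y=\|\rho\theta\|_{L^2(Q_T)}^2$. By (3.4), (3.9) and Young's inequality,

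$$
\|u\|_{L^2(0,T;H^1)}^2+\iint\sigma\le C(1+Y).
$$

Next integrate (3.6) over $Q_T$ with $h=(1+\theta)^{-\alpha}$ and $H(0)=0$. Since $0\le H(\theta)\le\theta$ and $\sigma\ge0$,

$$
\iint|\nabla g|^2\le C\iint\frac{\kappa(\theta)|\nabla\theta|^2}{(1+\theta)^{1+\alpha}}\le C\Big(E_m+\iint\rho\theta|\nabla\cdot u|\Big)\le C(1+Y).
$$

At each time the set $\{\theta\le2E_m/M\}$ carries mass at least $M/2$. Its measure is therefore bounded below, by (3.8). As $g\le C$ on this set, Poincaré's inequality gives $\|g\|_{H^1}\le C(1+\|\nabla g\|_2)$.

Now apply (3.10) with $z=\theta$, $f=g$ and $a=2$:

$$
Y\le C\int_0^T\|g\|_{H^1}^{2r'/\beta}\,dt\le C(1+Y)^{r'/\beta}.
$$

Since $r'<\beta$, we get $Y\le C$. This bounds $u$, $g$, $\sigma$ and $\theta\le g^2$. The bound in $L^q$ follows from (3.10) with $a=q$. Moreover, $\alpha+1/s<1$, so Hölder's inequality gives

$$
\int\rho\theta^{1+b}=\int(\rho\theta)^\alpha\rho^{1-\alpha}\theta^\beta\le C\|g\|_{2s}^2 .
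$$

This completes (3.11).

The bound on $\rho u$ follows from (3.7). Finally,

$$
\frac d{dt}\int\rho^2+\frac2m\int|\nabla\rho|^2=-\int\rho^2\,\nabla\cdot u
$$

gives $\|\nabla\rho\|_{L^2(Q_T)}^2\le Cm$, and (3.12) follows. ∎

### 3.2. The stiff pressure

For $L\in\mathbb N$, let $F_L$ be the Fejér operator, the Fourier multiplier with symbol $\widehat F_L(k)=\prod_i(1-|k_i|/L)_+$. Its kernel is nonnegative and has unit mass, and its symbol is $C/L$-Lipschitz. For $L\le N$ it maps vector fields into $X_N$.

We now tie $N$ to $m$. For fixed $m$, the estimates above with $T=m$ bound $\nabla\rho$ in $L^2(Q_m)$ and $\rho^{m/2}$ in $L^\infty L^2\cap L^2H^1$, independently of $N$. Hence $\rho^m$ is bounded in $L^{1+2/d}(Q_m)$. Also $\rho-F_N\rho\to0$ in $L^2(Q_m)$ as $N\to\infty$. By interpolation with (3.8), this convergence holds in the dual space $L^{1+d/2}(Q_m)$. We may thus fix $N=N_m\ge m$ with

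$$
\iint_{Q_m}\rho^m|\rho-F_N\rho|+\|\rho-F_N\rho\|_{L^2(Q_m)}\le\frac1m.\tag{3.13}
$$

From now on $N=N_m$ and $m\ge T$.

Let $\Delta^{-1}$ be the inverse Laplacian, set to zero on constants, and let $\mathcal R=\nabla^2\Delta^{-1}$. This operator is bounded on $L^a$ for $1<a<\infty$. On vector fields, $\mathcal R$ stands for $\nabla\Delta^{-1}\nabla\cdot$. For $L\le N$, test the momentum equation by $\xi_L=\nabla\Delta^{-1}F_L\rho\in X_N$. Since $\partial_t\xi_L=-\mathcal RF_Lj$, we obtain

$$
\begin{aligned}
&\iint_{Q_T}(\rho^m+R\rho\theta-\nu\nabla\cdot u)(F_L\rho-M)\\
&\qquad=\Big[\int\rho u\cdot\xi_L\Big]_0^T+\iint_{Q_T}\big(\rho u\cdot\mathcal RF_Lj-u\otimes j:\mathcal RF_L\rho\big).
\end{aligned}\tag{3.14}
$$

We will combine this with the elementary inequality

$$
z^m(z-1)\ge-\frac1m\qquad(z\ge0).\tag{3.15}
$$

**Lemma 3.3.** *We have $\iint_{Q_T}\rho^m\le C$.*

*Proof.* Take $L=N$ in (3.14). The field $\xi_N$ is bounded in $L^\infty(0,T;W^{1,2d})$, and $\rho u$ is bounded in $L^\infty(0,T;L^1)$. The right side is therefore bounded, by (3.7) and Lemma 3.2. So are the terms containing $\rho\theta$ and $\nabla\cdot u$. By (3.13) and (3.15),

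$$
\iint\rho^m(F_N\rho-M)\ge(1-M)\iint\rho^m-\frac{T+1}m .
$$

The claim follows because $M<1$. ∎

## 4. Hard congestion limit

We now write $(\rho_m,u_m,\theta_m)$ and $j_m$ for the approximate solution and its mass flux. Subsequences are chosen diagonally in $T$ and are not relabeled. Put $B(\theta)=1-e^{-\theta}$, so that $B(\theta_m)$ is bounded in $L^2(0,T;H^1)$.

By (3.12), each Fourier coefficient of $\rho_m$ is bounded in $H^1(0,T)$. Together with Lemmas 3.1–3.3, this allows us to assume that

$$
\begin{cases}
\rho_m\to\rho&\text{in }C([0,T];H^{-1})\text{ and weakly-}*\text{ in }L^\infty(0,T;L^a),\ 1<a<\infty,\\
(u_m,B(\theta_m))\rightharpoonup(u,\bar B)&\text{in }L^2(0,T;H^1),\\
\rho_m^m\rightharpoonup\Pi&\text{as Radon measures on }[0,\infty)\times\mathbb T^d.
\end{cases}\tag{4.1}
$$

For every $t$ and $a<\infty$ we have $\rho_m(t)\rightharpoonup\rho(t)$ in $L^a$. By (3.8), $\|\rho(t)\|_a\le1$, so $0\le\rho\le1$. The first two lines of (4.1) give $\rho_mu_m\to\rho u$ in distributions. Thus (2.1) holds, and Lemma B.1 applies to $(\rho,u)$.

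### 4.1. Compactness of the velocity and the density

**Lemma 4.1.** *In $L^2(Q_T)$,*

$$
\rho_m(u_m-u)\to0,\qquad j_m-\rho_mu\to0,\qquad \rho_m(B(\theta_m)-\bar B)\to0.
$$

*Proof.* Let $f_m$ be $u_m$ or $B(\theta_m)$, and let $f$ be its weak limit. Each Fourier coefficient of $\rho_mf_m$ is bounded in $W^{1,1}(0,T)$ for large $m$. For $u_m$ this follows from the momentum equation and Lemma 3.3. For $B(\theta_m)$ it follows from (3.6) with $h=e^{-\theta}$, because $K_h$ is bounded and $|h'|\kappa|\nabla\theta|^2\le C|\nabla g|^2$.

Since $\rho_mf_m$ is also bounded in $L^2(Q_T)$, it is precompact in $L^2(0,T;H^{-1})$. Its limit is $\rho f$, by (4.1). Consequently the three integrals

$$
\iint\rho_m|f_m|^2,\qquad \iint\rho_mf_m\cdot f,\qquad \iint\rho_m|f|^2
$$

all converge to $\iint\rho|f|^2$. Hence $\iint\rho_m|f_m-f|^2\to0$, and we conclude by (3.9) and (3.12). ∎

**Lemma 4.2.** *For every $T>0$,*

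$$
\lim_{L\to\infty}\limsup_{m\to\infty}\Big|\iint_{Q_T}(\rho_m^m+R\rho_m\theta_m-\nu\nabla\cdot u_m)(\rho_m-F_L\rho_m)\Big|=0.\tag{4.2}
$$

*Proof.* By (3.13), we may replace the last factor with $(F_N-F_L)\rho_m$. Subtract the identities (3.14) for $N$ and $L$. The fields $\nabla\Delta^{-1}\rho_m(t)$ are bounded in $C^{1/2}(\mathbb T^d)$. Hence $\xi_N-\xi_L\to0$ uniformly in the double limit, and the terms at times $0$ and $T$ disappear.

With $\mathcal T=\mathcal R(F_N-F_L)$, it remains to estimate

$$
I_{m,L}=\iint\big(\rho_mu_m\cdot\mathcal Tj_m-u_m\otimes j_m:\mathcal T\rho_m\big).
$$

Given $\delta\in(0,1)$, choose a field $w$ with $\|u-w\|_{L^2(0,T;H^1)}\le\delta$ which is a trigonometric polynomial in $x$ with bounded coefficients in $t$. By Lemma 4.1 and (3.7), both $\rho_m(u_m-w)$ and $j_m-\rho_mw$ have norm at most $C\delta+o(1)$ in $L^2(Q_T)$. Moreover,

$$
u_m\otimes j_m-\rho_mw\otimes w=u_m\otimes(j_m-\rho_mw)+\rho_m(u_m-w)\otimes w.
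$$

Since $\mathcal T$ is uniformly bounded on $L^2$ and $L^{2d}$, another use of (3.7) gives

$$
|I_{m,L}|\le\Big|\iint\rho_mw_i\big(\mathcal T_{in}(w_n\rho_m)-w_n\mathcal T_{in}\rho_m\big)\Big|+C\delta+o(1),
$$

with summation over $i$ and $n$.

The symbol of $\mathcal T$ is $\widehat{\mathcal R}\omega$, where $\omega=\widehat F_N-\widehat F_L$ is $C/L$-Lipschitz and vanishes at $0$. For fixed $l\in\mathbb Z^d$ we have $|\widehat{\mathcal R}(k+l)-\widehat{\mathcal R}(k)|\le C_l/(1+|k|)$. Therefore

$$
|\widehat{\mathcal T}(k+l)-\widehat{\mathcal T}(k)|\le\frac{C_l|\omega(k)|}{1+|k|}+|\omega(k+l)-\omega(k)|\le\frac{C_l}L .
$$

Thus the commutator of $\mathcal T$ with multiplication by $w_n$ has norm at most $C_w/L$ on $L^2$. We obtain $|I_{m,L}|\le C_w/L+C\delta+o(1)$. Let $m\to\infty$, then $L\to\infty$, then $\delta\to0$. ∎

**Proposition 4.1.** *The relation (2.3) holds, and $\rho_m(t)\to\rho(t)$ in $L^a$ for all $t\ge0$ and $a<\infty$.*

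*Proof.* We bound each of the three terms in (4.2) from below. For fixed $L$, (4.1) shows that $F_L\rho_m\to F_L\rho$ uniformly on $\overline{Q_T}$.

*The stiff pressure.* Write $\rho_m-F_L\rho_m=(\rho_m-1)+(1-F_L\rho_m)$. By (3.15), Lemma 3.3 and $F_L\rho\le1$,

$$
\liminf_m\iint\rho_m^m(\rho_m-F_L\rho_m)\ge a_L:=\iint_{[0,T)\times\mathbb T^d}(1-F_L\rho)\,d\Pi\ge0.
$$

In the other two terms the first factor is bounded in $L^2(Q_T)$. There we may replace $F_L\rho_m$ by $\rho$, with an error that vanishes in the double limit.

*The thermal pressure.* Let $\tilde\theta=-\log(1-\bar B)\in[0,\infty]$. The truncation $\theta\wedge k$ is a Lipschitz function of $B(\theta)$, so Lemma 4.1 gives $\rho_m(\theta_m\wedge k-\tilde\theta\wedge k)\to0$ in $L^2(Q_T)$. By (3.11),

$$
|\{\theta_m>k\}|\le C/k,\qquad \|\rho_m\theta_m\mathbf 1_{\{\theta_m>k\}}\|_{L^2(Q_T)}\le Ck^{\frac1q-\frac12}.\tag{4.3}
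$$

Also

$$
\iint(\tilde\theta\wedge k)\rho_m(\rho_m-\rho)\ge\iint(\tilde\theta\wedge k)\rho(\rho_m-\rho)\to0.
$$

Letting $k\to\infty$, we find $\liminf_m\iint\rho_m\theta_m(\rho_m-\rho)\ge0$.

*The viscous term.* Let $\eta(z)=z\log z$. The first equation of (3.3) gives $\frac d{dt}\int\eta(\rho_m)\le-\int\rho_m\nabla\cdot u_m$. By Lemma B.1, the limit satisfies the same relation with equality. Hence

$$
-\iint(\rho_m-\rho)\nabla\cdot u_m\ge\int\big(\eta(\rho_m(T))-\eta(\rho(T))\big)+o(1).
$$

Inserting the three bounds in (4.2), we get

$$
\limsup_La_L+\nu\limsup_m\int\big(\eta(\rho_m(T))-\eta(\rho(T))\big)\le0.
$$

The second summand is nonnegative by convexity, so both vanish. Lemma B.2 and (3.8) give the strong convergence of $\rho_m(T)$, and $T$ is arbitrary.

Finally, the kernel of $F_L$ is at least $(4L/\pi^2)^d$ on $\{|x|_\infty\le1/(2L)\}$. Since $1-\rho\ge0$, it follows that $0\le1-\rho^\delta\le C(1-F_L\rho)$ for $L=\lfloor1/(2\delta)\rfloor$. Thus $a_L\to0$ implies (2.3). ∎

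### 4.2. The temperature

By Lemma 4.1 and Proposition 4.1, a subsequence satisfies $\theta_m\to\tilde\theta$ almost everywhere in $\{\rho>0\}$. The limit is finite there by Fatou's lemma. In $\{\rho=0\}$ we have $\rho_m(1+\theta_m)\to0$ in measure, by (4.3). The bound in $L^q$ and Vitali's theorem then give

$$
\rho_m\Psi(\theta_m)\to\rho\Psi(\tilde\theta)\quad\text{in }L^2(Q_T)\tag{4.4}
$$

for every continuous $\Psi$ of at most linear growth. The right side is understood to be zero where $\rho=0$.

It remains to define the temperature in vacuum. Take a smooth nonincreasing function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $k\in\mathbb N$ put

$$
h_k(\theta)=\chi(\theta/k),\qquad H_k(\theta)=\int_0^\theta h_k,\qquad K_k=K_{h_k}.
$$

By (3.6),

$$
\partial_t(\rho_mH_k(\theta_m))+\nabla\cdot(H_k(\theta_m)j_m)-\Delta K_k(\theta_m)\ge h_k(\theta_m)\big(\mathcal D(\nabla u_m)-R\rho_m\theta_m\nabla\cdot u_m\big).\tag{4.5}
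$$

We may assume that $K_k(\theta_m)\rightharpoonup\bar K_k$ weakly-$*$ in $L^\infty$ for every $k$.

**Lemma 4.3.** *There is a function $\theta\ge0$, equal to $\tilde\theta$ in $\{\rho>0\}$, such that $\bar K_k\to K(\theta)$ in $L^1(Q_T)$.*

*Proof.* Let $\zeta=C_0-\Delta^{-1}\rho_m$, with a constant $C_0$ independent of $m$ chosen so that $\zeta\ge0$. Then $\zeta$ and $\nabla\zeta$ are uniformly bounded, $\Delta\zeta=M-\rho_m$, and $\partial_t\zeta=\Delta^{-1}\nabla\cdot j_m$ is bounded in $L^2(Q_T)$. Test (4.5) by $\zeta$ and use $0\le H_k(\theta)\le\min\{\theta,2k\}$. This gives

$$
\begin{aligned}
M\iint K_k(\theta_m)\le{}&\iint\rho_mK(\theta_m)+CE_m+C\iint\rho_m\theta_m\big(|\partial_t\zeta|+|u_m|+|\nabla u_m|\big)\\
&+Ck\iint|j_m-\rho_mu_m| .
\end{aligned}
$$

By Lemma 3.2, the right side is at most $C+Ckm^{-1/2}$. Hence $\iint\bar K_k\le C$ independently of $k$.

The functions $\bar K_k$ increase with $k$, so they converge in $L^1(Q_T)$ to some $\bar K\ge0$. Put $\theta=K^{-1}(\bar K)$. In $\{\rho>0\}$ we have $\bar K_k=K_k(\tilde\theta)$, so $\theta=\tilde\theta$ there. ∎

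### 4.3. Proof of Theorem 2.1

The regularity required in Definition 2.1 and the relations (2.1) and (2.3) have already been proved.

*Momentum and energy.* Lemma 4.1, Proposition 4.1 and (3.7) show that $\rho_mu_m$ and $j_m$ converge to $\rho u$ in $L^2(Q_T)$. Hence $u_m\otimes j_m\to\rho u\otimes u$ and $\rho_m|u_m|^2\to\rho|u|^2$ weakly in $L^1(Q_T)$. Test the momentum equation by $F_N\psi$, which converges to $\psi$ in $C^1$. With (3.2), (4.1) and (4.4), this gives (2.2). By Lemma 3.3, $\rho_m^m/(m-1)\to0$ in $L^1(Q_T)$, so (3.5) gives (2.5).

*Heat.* Test (4.5) by $\varphi\ge0$, let $m\to\infty$, and then let $k\to\infty$. All terms except the dissipation converge to their counterparts in (2.4), by (3.2), (3.12), (4.4) and Lemma 4.3. For the dissipation, use

$$
\mathcal D(\nabla u_m)\ge2\,\mathbb S(\nabla u):\nabla u_m-\mathcal D(\nabla u).
$$

Since $h_k(\theta_m)=1$ outside $\{\theta_m>k\}$, we obtain

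$$
\liminf_m\iint\varphi\,h_k(\theta_m)\mathcal D(\nabla u_m)\ge\iint\varphi\,\mathcal D(\nabla u)-C\sup_m\|\nabla u\|_{L^2(\{\theta_m>k\})}.
$$

The last term tends to zero as $k\to\infty$, by (4.3). This proves (2.4).

*Entropy.* Assume $\rho_0\log\theta_0\in L^1$. Integrate (3.6) with $H=\log(\delta+\theta)$, where $1/\delta\in\mathbb N$, and use (3.2) and (4.4). For $t_1<t_2$ in a set of full measure containing $0$,

$$
\Big[\int\rho\log(\delta+\theta)\Big]_{t_1}^{t_2}\ge-R\int_{t_1}^{t_2}\!\!\int\frac{\theta}{\delta+\theta}\,\rho\,\nabla\cdot u.
$$

Take $t_1=0$ and let $\delta\to0$. Monotone convergence gives $\int\rho\log\theta>-\infty$ at time $t_2$, so $\theta>0$ almost everywhere in $\{\rho>0\}$. For general $t_1$ the right side therefore converges to $R\big[\int\rho\log\rho\big]_{t_1}^{t_2}$, by Lemma B.1. This is the stated monotonicity. ∎

## 5. Agreement with classical flows

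We prove Theorem 2.2 by comparing the approximate solutions with $(\bar\rho,\bar u,\bar\theta)$. We drop the index $m$, and constants may now depend on the classical solution. Put

$$
\varrho=\rho-\bar\rho,\qquad v=u-\bar u,\qquad \vartheta=\theta-\bar\theta,\qquad y=j-\bar\rho\bar u,
$$

$$
p=R(\rho\theta-\bar\rho\bar\theta)=R(\rho\vartheta+\varrho\bar\theta),\qquad \tilde\sigma=\mathcal D(\nabla v)+\rho^{m-2}|\nabla\rho|^2 .
$$

Then $\int\varrho=0$ and $\partial_t\varrho+\nabla\cdot y=0$. Against test fields in $X_N$,

$$
\partial_t(\rho v)+\nabla\cdot(v\otimes j)+\nabla(\rho^m+p)-\nabla\cdot\mathbb S(\nabla v)=-\varrho\,\partial_t\bar u-(y\cdot\nabla)\bar u.\tag{5.1}
$$

The difference of the heat equations is

$$
\rho\,\partial_t\vartheta+j\cdot\nabla\vartheta-\Delta\big(K(\theta)-K(\bar\theta)\big)=f,\tag{5.2}
$$

where

$$
f=\tilde\sigma+2\,\mathbb S(\nabla\bar u):\nabla v-(p+R\bar\rho\bar\theta)\nabla\cdot v-p\,\nabla\cdot\bar u-\varrho\,\partial_t\bar\theta-y\cdot\nabla\bar\theta .
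$$

Define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''(z)=(1+|z|)^{-1-\alpha}$. It is comparable to $\min\{z^2,|z|\}$. Set $G=\vartheta(1+|\vartheta|)^{\beta/2-1}$.

Let $J=[t_0,t_0+\tau]\subset[0,T]$ with $\tau\le1$, and suppose that

$$
\int\Big(\varrho^2+\rho|v|^2+\frac{\rho^m}m+\rho\Phi(\vartheta)\Big)(t_0)\to0.\tag{5.3}
$$

This holds for $t_0=0$ by the choice of the data. With double integrals taken over $J\times\mathbb T^d$, set

$$
\begin{aligned}
\mathsf A&=\limsup_m\sup_J\|\varrho\|_2^2,&\qquad \mathsf V&=\limsup_m\Big(\sup_J\int\Big(\rho|v|^2+\frac{\rho^m}m\Big)+\iint\tilde\sigma\Big),\\
\mathsf W&=\limsup_m\iint\rho^2\vartheta^2,& \mathsf X&=\limsup_m\Big(\sup_J\int\rho\Phi(\vartheta)+\int_J\|G\|_{H^1}^2\,dt\Big).
\end{aligned}
$$

By Section 3, these four numbers are bounded independently of $J$. We show that they vanish once $\tau$ is below a threshold independent of $t_0$. Since $y=\rho v+\varrho\bar u+(j-\rho u)$, the estimates (3.9) and (3.12) give

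$$
\limsup_m\int_J\|v\|_{H^1}^2\,dt\le C\mathsf V,\qquad \limsup_m\iint\big(|\rho v|^2+|y|^2\big)\le C\tau(\mathsf V+\mathsf A).\tag{5.4}
$$

**Step 1: Density.** Let $\mathcal H=\int(\rho\log(\rho/\bar\rho)-\varrho)$. By (3.8), $\frac14\|\varrho\|_2^2-o(1)\le\mathcal H\le C\|\varrho\|_2^2$. Moreover,

$$
\frac{d\mathcal H}{dt}=\int(j-\rho\bar u)\cdot\nabla\log\frac\rho{\bar\rho}\le-\int\frac{\varrho}{\bar\rho}\,\nabla\cdot(\bar\rho v)+\frac1m\int\nabla\rho\cdot\nabla\log\bar\rho .
$$

By (3.12) and (5.4), $\mathsf A\le C(\tau\mathsf A\mathsf V)^{1/2}$. Hence

$$
\mathsf A\le C\tau\mathsf V.\tag{5.5}
$$

**Step 2: Stiff pressure.** Test (5.1) by $\xi=\nabla\Delta^{-1}F_N\varrho$ and write $j=y+\bar\rho\bar u$:

$$
\begin{aligned}
\iint\rho^mF_N\varrho={}&\Big[\int\rho v\cdot\xi\Big]_{t_0}^{t_0+\tau}+\iint\big(\rho v\cdot\mathcal RF_Ny-v\otimes(y+\bar\rho\bar u):\nabla\xi\big)\\
&+\iint\big((\nu\nabla\cdot v-p)F_N\varrho+(\varrho\,\partial_t\bar u+(y\cdot\nabla)\bar u)\cdot\xi\big).
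\end{aligned}
$$

We have $\|\xi\|_{H^1}\le C\|\varrho\|_2$ and $\|\nabla\xi\|_{2d}\le C$. By (3.7),

$$
\Big|\int\rho v\cdot\xi\Big|\le C\|\sqrt\rho\,v\|_2\|\varrho\|_2,\qquad \int|v||y||\nabla\xi|\le C\|v\|_{H^1}\|y\|_2 .
$$

The other terms are estimated by the Cauchy–Schwarz inequality. By (3.13) and (3.15), the left side is at least $(1-\max\bar\rho)\iint\rho^m-o(1)$. Using (5.4) and (5.5), we conclude that

$$
\limsup_m\iint\rho^m\le C\sqrt\tau\,(\mathsf V+\mathsf W).\tag{5.6}
$$

**Step 3: Velocity.** Test (5.1) by $u-F_N\bar u=v+(\bar u-F_N\bar u)$. The second summand tends to zero in $C^1(\overline{Q_T})$, so it contributes $o(1)$ by Lemmas 3.2 and 3.3. For $t\in J$ we obtain, as in (3.4),

$$
\begin{aligned}
&\int\Big(\frac12\rho|v|^2+\frac{\rho^m}{m-1}\Big)(t)+\int_{t_0}^t\!\int\tilde\sigma\\
&\qquad=\int_{t_0}^t\!\int\big(p\,\nabla\cdot v-\rho^m\nabla\cdot\bar u-(\varrho\,\partial_t\bar u+(y\cdot\nabla)\bar u)\cdot v\big)+o(1).
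\end{aligned}
$$

By (5.4)–(5.6), $\mathsf V\le C(\mathsf V\mathsf W)^{1/2}+C\sqrt\tau(\mathsf V+\mathsf W)$. For small $\tau$ this gives

$$
\mathsf V\le C\mathsf W.\tag{5.7}
$$

**Step 4: Temperature.** Let $e=|\nabla v|+|\rho\vartheta|+|\varrho|+|y|$, so that $|f|\le\tilde\sigma+C(e^2+e)$. Since $1+\theta$ is comparable to $1+|\vartheta|$, (H1) gives

$$
|\Phi'(\vartheta)|\le C\min\{1,|G|\},\qquad |\nabla G|^2\le C\Phi''(\vartheta)\kappa(\theta)|\nabla\vartheta|^2,\qquad \Phi''(\vartheta)\frac{|\kappa(\theta)-\kappa(\bar\theta)|^2}{\kappa(\theta)}\le CG^2 .
$$

Multiply (5.2) by $\Phi'(\vartheta)$ and write

$$
\nabla\big(K(\theta)-K(\bar\theta)\big)=\kappa(\theta)\nabla\vartheta+\big(\kappa(\theta)-\kappa(\bar\theta)\big)\nabla\bar\theta .
$$

Young's inequality, (5.4), (5.5) and (5.7) yield

$$
\mathsf X\le C\limsup_m\iint(\tilde\sigma+e^2+G^2)\le C\mathsf W+C\limsup_m\iint G^2 .
$$

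To absorb the last term, let $\ell\ge1$ and $S_t=\{\rho<\frac12\min\bar\rho\}\cup\{|\vartheta|>\ell\}$. By (3.5) and (5.5),

$$
|S_t|\le C\|\varrho\|_2^2+C/\ell\le C(\tau+1/\ell)+o(1).
$$

Outside $S_t$ we have $G^2\le C_\ell\,\rho\Phi(\vartheta)$. Therefore

$$
\int G^2\le C_\ell\int\rho\Phi(\vartheta)+C|S_t|^{1-1/s}\|G\|_{H^1}^2 .
$$

Choosing first $\ell$ large and then $\tau$ small, we get

$$
\mathsf X\le C\mathsf W.\tag{5.8}
$$

**Step 5: Conclusion.** By (3.8), the set $\{|\vartheta|\le1\}$ contributes at most $C\tau\mathsf X$ to $\mathsf W$. On its complement, $|\vartheta|\le C\Phi(\vartheta)$ and $|\vartheta|\le C|G|^{2/\beta}$. Hence (3.10) with $a=2$ and Hölder's inequality in time give

$$
\mathsf W\le C\tau\mathsf X+C\tau^{1-r'/\beta}\,\mathsf X^{\,2-r'+r'/\beta}.
$$

The last exponent is at least $1$ because $r\ge\beta$, and $\mathsf X\le C$. With (5.8) we obtain $\mathsf W\le C\tau^{1-r'/\beta}\mathsf W$.

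For small $\tau$ it follows that $\mathsf W=\mathsf X=\mathsf V=\mathsf A=0$, and $\iint\rho^m\to0$ by (5.6). In particular (5.3) holds at time $t_0+\tau$, so finitely many steps cover $[0,T]$. The limits of Section 4 therefore satisfy $\rho=\bar\rho$, $u=\bar u$ and $\rho\theta=\bar\rho\bar\theta$ in $Q_T$, and $\Pi$ vanishes on $[0,T)\times\mathbb T^d$. ∎

## Appendix A. Proof of Proposition 3.1

Fix $m$ and $N$, and equip $X_N$ with the $L^2$ norm. Let $w:[0,\tau]\to X_N$ be Lipschitz, with $\tau\le1$ and $\|w(t)\|_2\le\|u_{0,m}\|_2+1$. Put $a(t)=\int_0^t\|\nabla\cdot w\|_\infty\,dt'$.

With $u$ replaced by $w$, the first equation of (3.3) is linear and parabolic. Its solution satisfies

$$
e^{-a(t)}\min\rho_{0,m}\le\rho\le e^{a(t)}\max\rho_{0,m},
$$

and its spatial derivatives are bounded in terms of the data and $\sup\|w\|_2$. The third equation becomes

$$
\rho\,\partial_t\theta+j\cdot\nabla\theta-\Delta K(\theta)=\sigma-R\rho\theta\,\nabla\cdot w,
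$$

where $\sigma\ge0$ is bounded. The maximum principle gives

$$
e^{-Ra(t)}\min\theta_{0,m}\le\theta\le e^{Ra(t)}\Big(\max\theta_{0,m}+\int_0^t\|\sigma/\rho\|_\infty\,dt'\Big).
$$

The equation is thus uniformly parabolic, and it has a unique classical solution by [15, Chapter V].

Define $u(t)\in X_N$ by $u(0)=u_{0,m}$ and

$$
P_N(\rho\,\partial_tu)=P_N\big(\nabla\cdot\mathbb S(\nabla w)-(j\cdot\nabla)w-\nabla(\rho^m+R\rho\theta)\big).
$$

The operator $P_N\rho$ is uniformly positive on $X_N$, and $P_N\nabla$ is bounded on $L^2$. Hence $\|\partial_tu\|_2\le\Lambda$, where $\Lambda\ge1$ does not depend on $\tau$ or on the Lipschitz constant of $w$.

For $\tau=1/\Lambda$, the map $w\mapsto u$ preserves the set of $\Lambda$-Lipschitz curves starting at $u_{0,m}$. This set is compact and convex in $C([0,\tau];X_N)$. The map is continuous, by the parabolic Hölder estimates and uniqueness for $\rho$ and $\theta$. Schauder's theorem gives a local solution of (3.3), which is smooth by bootstrapping.

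Lemma 3.2 applies on any bounded interval of existence and bounds $u$ in $L^2(0,t;X_N)$. Thus $a$ stays bounded and $\rho$ stays bounded below. Then (3.5) bounds $\|u(t)\|_2$, and the estimates above bound $\rho$, its spatial derivatives, $\theta$ and $1/\theta$. The construction can therefore be repeated with a time step that is bounded below on bounded intervals, and the solution is global. ∎

## Appendix B. Preliminary lemmas

**Lemma B.1** (DiPerna–Lions [9]; see also [10, Chapter 4]). *Let $0\le\rho\in L^\infty(Q_T)$ be weakly continuous in time, let $u\in L^2(0,T;H^1)$, and suppose that $\partial_t\rho+\nabla\cdot(\rho u)=0$ in distributions. Then $\rho\in C([0,T];L^1)$. For $\eta\in C^1([0,\infty))$, and for $\eta(z)=z\log z$,*

$$
\partial_t\eta(\rho)+\nabla\cdot(\eta(\rho)u)+\big(\rho\eta'(\rho)-\eta(\rho)\big)\nabla\cdot u=0
$$

*in distributions.*

**Lemma B.2** (Strict convexity; see [10, Chapter 2]). *Let $0\le f_m\rightharpoonup f$ in $L^2(\mathbb T^d)$. If $\limsup_m\int f_m\log f_m\le\int f\log f$, then $f_m\to f$ in $L^1(\mathbb T^d)$.*
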